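\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bE{\mathbb E}
\newcommand\bR{\mathbb R}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
\newcommand\bZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cO{\mathcal O}
\newcommand\fm{\mathfrak m}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\bl{\bar\lambda}
\newcommand\BV{\mathrm{BV}}
\newcommand\Var{\operatorname{Var}}
\newcommand\dv{\operatorname{div}}
\newcommand\Id{\mathbb I}

\begin{document}

\title[Linear response for open systems]
{Linear response for open systems:\\ escape rates and quasistationarity\\ at holes of positive size}
\author{Claude}
\date{Autonomous unpublished manuscript}

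\begin{abstract}
We study how escape rates and quasi-invariant measures depend on the size and position of a hole. On the interval the escape rate is a devil's staircase. We show that in higher dimension the dependence is regular if enough trajectories survive: it is absolutely continuous for round holes and continuously differentiable for holes of typical shape. The results apply to dispersing billiards with small absorbing obstacles and to expanding maps with macroscopic holes. For conformal endomorphisms of the two-torus they locate the exact transition to the staircase.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An open system consists of a map $T$, an initial distribution $m$ and a hole $H$ at which trajectories are stopped. Let $X_N(H)=\{x:T^jx\notin H,\ 0\le j<N\}$. The long time behaviour is summarised by the escape rate
\[
e(H)=-\limsup_{N\to\infty}\frac1N\log m(X_N(H))
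\]
and by the quasi-invariant measure, the limit law of $T^Nx$ given $x\in X_N(H)$. It is natural to ask how these respond when the hole is enlarged or moved. Smooth response theory does not apply, because one is moving a discontinuity, and the spectral perturbation theory of \cite{KL99} gives only H\"older continuity.

Keller and Liverani \cite{KL09} found a first order formula for this problem. For a hole shrinking to a point it yields the derivative of $e$ at size zero. The response to the opening of a hole has been much studied since; see \cite{FP} for conformal repellers and \cite{Can} for billiards. For a hole of positive size the formula expresses the change of $e$ through the mass that a fractal measure gives to the newly added collar, and \cite{KL09} anticipates an erratic dependence on size and position. In dimension one this is indeed what happens \cite{Ur,KL09,CT}. In higher dimension, H\"older continuity is known for small holes, and staircases are known to occur along certain families \cite{DW}. We know of no result giving absolute continuity, or a nonzero derivative, at holes of positive size for a deterministic hyperbolic system.

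Here we show that the staircase is a phenomenon of low dimension. We prove a general theorem by which the response is regular when the surviving trajectories fill a set of large enough dimension. In the presence of a spectral gap, the derivative along an increasing family $H_r$ is
\begin{equation}\label{eq:response}
\frac{d}{dr}e(H_r)=\lim_{\eta\downarrow0}\frac{\mu_r(H_{r+\eta})}{\eta},
\qquad
\mu_r(A)=\lim_{N\to\infty}m\big(T^Nx\in A\,\big|\,X_{2N}(H_r)\big).
\end{equation}
The existence of the limit in $\eta$ is part of the result. Three examples, treated in sections~\ref{sec:exp} and~\ref{sec:bill}, show the range of the theorem.

Let $Tz=(1+i)z$ on $\bC/\bZ[i]$, and let the hole be the disc $B(c,r)$. For almost every centre $c$ there is a critical radius $r_*\in(0,\frac12)$ such that
\begin{equation}\label{eq:transition}
r\mapsto e(B(c,r))\ \text{ is }\
\begin{cases}
\text{absolutely continuous on }(0,r_*),\\
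\text{locally constant almost everywhere on }(r_*,\tfrac12).
\end{cases}
\end{equation}
On the first interval $e$ rises from $0$ to $\log\sqrt2$. The transition takes place exactly where the natural bound $2-e/\log\sqrt2$ for the dimension of the surviving set passes through $1$.

Next let $T$ be any $C^2$ map of $\bT^d$, $d\ge2$, that expands by at least $\Lambda>1$. For almost every centre, the escape rate through a ball is absolutely continuous in the radius as long as $e<\log\Lambda$. If the ball is replaced by a typical $C^\beta$ shape $K$, then the escape rate and the quasi-invariant measure of the hole $c+rK$ are continuously differentiable in $(c,r)$ at \emph{every} parameter where there is a spectral gap and
\begin{equation}\label{eq:range}
e<\min\Big\{1,\frac{d-1}\beta\Big\}\log\Lambda .
\end{equation}
This includes all sufficiently small holes. For $d=2$ and $\beta\downarrow1$ the bound \eqref{eq:range} approaches the threshold found in \eqref{eq:transition}.

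Finally, place a small absorbing convex obstacle of typical shape in a Sinai billiard with finite horizon. Then the escape rate and the quasi-invariant measure are of class $C^{1+\alpha}$ in the size and position of the obstacle.

The mechanism is as follows. Up to an error $\eta^2$, the escape rate is determined by survival during $\cO(\log1/\eta)$ steps. Over such times, a displacement of order $\eta$ of the hole mostly affects trajectories that come near its boundary only once. The response is then the mass of a thin shell under a measure that can be kept fixed, and this mass is a regular function of the shell for geometric reasons.

Section~\ref{sec:abstract} states the main Theorem~\ref{thm:main}. Section~\ref{sec:exp} applies it to expanding maps and establishes the transition \eqref{eq:transition}. Section~\ref{sec:bill} deals with billiards. Section~\ref{sec:related} discusses the origin of the methods and what remains open, and section~\ref{sec:proof} contains the proof of the main theorem.

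\section{An abstract response theorem}\label{sec:abstract}

Let $(X,m)$ be a probability space and $T:X\to X$ a measurable map. We consider holes with a common core $H_*$ which differ only inside a set $X_c\subset X\setminus H_*$, the collar. The collar is observed through a measurable map $\pi:X_c\to Y$, where $Y\subset\bR^d$ is compact and $d\ge2$. The holes are
\[
H_u=H_*\cup\pi^{-1}\{\Phi_u\le0\},\qquad u\in U,
\]
with $U$ a bounded open subset of a Euclidean space. We write $Y_j=\pi\circ T^j$. Any event involving $Y_j$ is understood to include the condition $T^jx\in X_c$. Two kinds of families are allowed.

\begin{description}
\item[Round holes] Here $u=(c,t)\in\bR^d\times\bR$ and $\Phi_u(y)=a(y)-c\cdot b(y)-t$. The functions $a,b$ are smooth near $Y$, the map $(a,b)$ is bi-Lipschitz on $Y$, and $\nabla_y\Phi_u\ne0$ on $\overline U\times Y$. Balls correspond to $a=|y|^2$, $b=2y$, $t=r^2-|c|^2$.
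\item[Holes of typical shape] Here $\Phi_u(y)=R_u(y)-\omega(n_u(y))$. The map $(n_u(y),R_u(y))\in\bS^{d-1}\times\bR$ is smooth near $\overline U\times Y$ and uniformly bi-Lipschitz in $y\in Y$. The shape $\omega$ is the random function
\begin{equation}\label{eq:shape}
\omega=\omega_0+\varkappa\sum_{l\ge1}2^{-\beta l}\sum_i\xi_{l,i}\,\psi_{l,i}.
\end{equation}
\end{description}
In \eqref{eq:shape}, $\beta>1$ is not an integer, and $\omega_0\in C^\beta(\bS^{d-1})$ and $\varkappa>0$ are arbitrary. The $\xi_{l,i}$ are independent, with a common smooth density supported in $[-1,1]$. For each level $l$, $(\psi_{l,i})_i$ is a smooth partition of unity with supports of diameter at most $2^{-l}$ and $|D^j\psi_{l,i}|\le C_j2^{jl}$, such that every ball of radius $2^{-l}$ meets a bounded number of supports. Then $\|\omega-\omega_0\|_{C^\beta}\le C\varkappa$, and the same holds if a level is omitted. Thus properties that hold almost surely hold for a dense set of shapes, and are typical in a sense similar to prevalence \cite{HSY}.

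Let $V$ be a real normed space and $P_u:V\to V$ uniformly bounded linear operators. Let $\cC\ni1$ be a space of bounded functions on $X$. We suppose that each $f\in\cC$ defines an element $f\in V$ and a functional $m_f\in V'$, and that
\begin{equation}\label{eq:transfer}
m_g(P_{u_{N-1}}\cdots P_{u_0}f)=\int f\cdot g\circ T^N\prod_{j<N}1_{X\setminus H_{u_j}}\circ T^j\,dm
\end{equation}
for $f,g\in\cC$. Our assumptions involve constants $\bl,\delta,C>0$, $\theta\in(0,1)$, $s\in(d-1,d]$ and an integer $q\ge1$. First, there are projections $\Pi_u$ of rank $q$, commuting with $P_u$, and functions $f_1,\dots,f_q,g_1,\dots,g_q\in\cC$ such that for all $N\ge0$
\begin{gather}
\tag{A1}\label{A1}
\|P_u^N(\Id-\Pi_u)\|\le C(\theta\bl)^N,\qquad
\|(P_u|_{\Pi_uV})^{\pm N}\|\le Ce^{\delta N}\bl^{\pm N},\\
\tag{A2}\label{A2}
\text{the matrix }\big(m_{g_i}(\Pi_uf_j)\big)_{i,j}\text{ has an inverse of norm at most }C.
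\end{gather}
Second, for all $y\in Y$, $\eta>0$ and $j,k\in\{0,\dots,N-1\}$ with $j\neq k$ in \eqref{A4},
\begin{gather}
\tag{A3}\label{A3}
m\big(X_N(H_*)\cap\{|Y_k-y|\le\eta\}\big)\le Ce^{\delta N}\bl^N\eta^s,\\
\tag{A4}\label{A4}
m\big(X_N(H_*)\cap\{|Y_k-Y_j|\le\eta\}\big)\le Ce^{\delta N}\bl^N\eta .
\end{gather}
So $s$ is a lower bound for the dimension of the survivors, and \eqref{A4} says that close returns are rare.

Let $\lambda_u$ be the spectral radius of $P_u$ on $\Pi_uV$. We check in section~\ref{ss:finite} that, if $\theta e^\delta<1$, then
\begin{equation}\label{eq:lambda}
\lambda_u=\lim_{N\to\infty}m(X_N(H_u))^{1/N}=e^{-e(H_u)}.
\end{equation}
If $q=1$ we write $\Pi_u=\vf_u\otimes\nu_u$ and put
\[
\langle g\rangle_u=\frac{m_g(\vf_u)}{m_1(\vf_u)},\qquad
\Delta(u,u')=\nu_u\big((P_u-P_{u'})\vf_u\big).
\]
Then $\langle g\rangle_u$ is the integral of $g$ against the quasi-invariant measure, and $\Delta$ is the quantity introduced in \cite{KL09}.

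\begin{thm}\label{thm:main}
Assume \eqref{A1}--\eqref{A4} with $\delta\le\delta_0$, where $\delta_0>0$ depends only on $d,s,\theta$ and, in part b), on $\beta$. Fix $g\in\cC$.
\begin{enumerate}[a)]
\item For round holes, $\lambda_u$ is continuous, and $t\mapsto\lambda_{(c,t)}$ is locally absolutely continuous for almost every $c$. If $q=1$, then $\lambda_u$ and $\langle g\rangle_u$ are continuous and belong to $W^{1,1}_{\rm loc}(U)$, and for almost every $u$
\begin{equation}\label{eq:first}
\lambda_u-\lambda_{u+h}=\Delta(u,u+h)+o(|h|)\qquad(h\to0).
\end{equation}
\item For holes of typical shape, suppose that $(d-s)\beta<d-1$ and that \eqref{A1}, \eqref{A2} hold uniformly for $\omega$ in a Borel set $W\subset C^0(\bS^{d-1})$. Then there is $\alpha>0$ such that, for almost every $\omega\in W$, the function $\lambda_u$ is locally of class $C^{1+\alpha}$ on an open dense subset of $U$. If $q=1$, then $\lambda_u$ and $\langle g\rangle_u$ are locally of class $C^{1+\alpha}$ on all of $U$, and \eqref{eq:first} holds at every $u$.
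\end{enumerate}
\end{thm}

\begin{rem}
If $H_u\subset H_{u'}$, then \eqref{eq:transfer} gives
\[
\Delta(u,u')/\lambda_u=\lim_{N\to\infty}m\big(T^Nx\in H_{u'}\mid X_{2N}(H_u)\big).
\]
So \eqref{eq:response} holds wherever $\lambda$ is differentiable along the family and \eqref{eq:first} is valid. Formula \eqref{eq:first} is that of \cite{KL09} without correction terms. The main point of the theorem is the regularity, which that formula alone does not provide.
\end{rem}

\section{Applications to expanding maps}\label{sec:exp}

Let $T:\bT^d\to\bT^d$, $d\ge2$, be of class $C^2$ with $\|DT^{-1}\|\le\Lambda^{-1}<1$. Let $m$ be Lebesgue measure, $P$ the transfer operator, and $P_Hf=P(1_{H^c}f)$. We take $\cC=C^1$ and $V=\BV(\bT^d)$, with $\|f\|=\Var f+\|f\|_1$. The holes are
\[
c+rK_\omega,\qquad K_\omega=\{y:|y|\le\omega(y/|y|)\},\qquad r\max\omega<\tfrac12 .
\]
Either $\omega=1$, or $\omega$ is given by \eqref{eq:shape} with $\omega_0>0$ and $\varkappa$ so small that $\omega\ge\omega_0/2$. We say that $H$ \emph{has a gap} if $P_H$ has a simple eigenvalue that strictly dominates the rest of its spectrum.

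\begin{thm}\label{thm:exp}
\begin{enumerate}[a)]
\item For almost every $c$, the function $r\mapsto e(B(c,r))$ is absolutely continuous on the interval where $e<\log\Lambda$.
\item Almost surely, $e(c+rK_\omega)$ has a locally H\"older continuous derivative on an open dense subset of the region \eqref{eq:range}.
\item The parameters in a) or b) at which the hole has a gap form an open set, and this set contains all $(c,r)$ with $r$ small. On it, the conclusions of the corresponding part of Theorem~\ref{thm:main} for $q=1$ hold locally.
\end{enumerate}
\end{thm}

We verify the assumptions in the next two subsections.

\subsection{The spectral assumptions}\label{ss:spec}

On $\partial H$ the field $(x-c)/r$ has normal component bounded below. For Lipschitz $f$, the divergence theorem, H\"older's inequality and the embedding $\BV\subset L^{d/(d-1)}$ therefore give
\begin{equation}\label{eq:trace}
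\int_{\partial H}|f|\le C\int_H\big(|\nabla f|+r^{-1}|f|\big)\le C\|f\|,
\end{equation}
uniformly over our holes.

Let $f$ be smooth, let $v$ be a $C^1$ vector field with $|v|\le1$, and put $v_n=(DT^n)^{-1}v\circ T^n$. Then $|v_n|\le\Lambda^{-n}$ and $|(\dv v)\circ T^n-\dv v_n|\le C_n$. We integrate by parts in $\int P_H^nf\dv v=\int_{X_n(H)}f\,(\dv v)\circ T^n$. The boundary of $X_n(H)$ lies in $\bigcup_{j<n}T^{-j}\partial H$. Transporting the flux through $T^{-j}\partial H$ by $T^j$, we get
\[
\Var(P_H^nf)\le\Lambda^{-n}\Var f+C_n\|f\|_1+\sum_{j<n}\Lambda^{-(n-j)}\int_{\partial H}P^j|f| .
\]
The same computation without a hole gives $\Var(P^j|f|)\le\Lambda^{-j}\Var f+C_j\|f\|_1$. So, by \eqref{eq:trace},
\[
\Var(P_H^nf)\le(1+Cn)\Lambda^{-n}\Var f+C_n'\|f\|_1 .
\]
This extends to $\BV$ by approximation. Since $P_H$ contracts $L^1$, iteration yields, for each $\varsigma\in(\Lambda^{-1},1)$,
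\begin{equation}\label{eq:LY}
\|P_H^nf\|\le C\varsigma^n\|f\|+C\|f\|_1
\end{equation}
uniformly in $H$. Moreover $\|(P_H-P_{H'})f\|_1\le C\,m(H\triangle H')^{1/d}\|f\|$.

We now use the theorem of \cite{KL99} in the following form. Suppose that a family of operators is power bounded in a weak norm and satisfies \eqref{eq:LY} uniformly, that the strong unit ball is relatively compact in the weak norm, and that $P_H\to P_{H_0}$ from the strong to the weak norm. Then the spectrum in $\{|z|>\varsigma\}$ consists of isolated eigenvalues of finite multiplicity. On closed subsets of this region that avoid the spectrum of $P_{H_0}$, the resolvents are eventually uniformly bounded. The spectral projections converge from the strong to the weak norm and eventually have constant rank.

Fix $H_0=c_0+r_0K_0$ such that the spectral radius $\bl$ of $P_{H_0}$ exceeds $\Lambda^{-1}$. This is the case if $e(H_0)<\log\Lambda$. Let $q$ be the total multiplicity of the eigenvalues of modulus $\bl$. Choose $\theta<1$ and $\varsigma>\Lambda^{-1}$ such that $\theta\bl$ exceeds $\varsigma$ and the modulus of the remaining spectrum. Integrate the resolvent over the circles of radii $\theta\bl$ and $e^{\pm\delta}\bl$. This shows that, \emph{for every small $\delta>0$}, \eqref{A1} holds in a neighbourhood of $H_0$, with $\theta$ independent of $\delta$.

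For \eqref{A2}, let $\Pi$ be the projection at $H_0$. By \eqref{A1} and \eqref{eq:LY},
\[
\|\Pi f\|\le Ce^{\delta n}\bl^{-n}\big(\varsigma^n\|f\|+\|f\|_1\big)\qquad\text{for all }n .
\]
Applied to the difference between $f$ and its mollifications, this shows that $\Pi(\cC)$ is dense in the finite dimensional space $\Pi V$, hence equal to it. As $\cC$ separates the elements of $L^1$, we can choose $f_i,g_i$ so that the matrix in \eqref{A2} is invertible at $H_0$. By continuity of the projections, \eqref{A2} holds nearby. In particular $\bl=e^{-e(H_0)}$ by \eqref{eq:lambda}, and $e$ is continuous at $H_0$.

The same reasoning applies to $H_0=\emptyset$, where it is classical that $q=1$. So small holes have a gap and a small escape rate.

\subsection{The distribution of the survivors}

Let $w>0$ be so small that $H_{**}=c_0+(r_0-2w)K_0$ lies in the neighbourhood just found. Put $H_*=c_0+(r_0-w)K_0$. The collar is $(c_0+(r_0+w)K_0)\setminus H_*$, and $\pi(x)=x-c_0$. Holes close to $H_0$ are then of the form required in section~\ref{sec:abstract}. For typical shapes one takes $n_u(y)$ to be the direction of $y$ seen from the centre of the hole, and $R_u(y)$ its distance from that centre divided by $r$.

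Write $X_n^*=X_n(H_*)$. Let $D$ be any ball of a fixed small radius, with diameter less than the distance between $H_{**}$ and the complement of $H_*$. The inverse branches $S$ of $T^n$ on $D$ are $\Lambda^{-n}$-contractions with disjoint images and bounded distortion. If $S(D)$ meets $X_n^*$, then $S(D)\subset X_n(H_{**})$. Hence
\begin{equation}\label{eq:branches}
\sum_{S:\,S(D)\cap X_n^*\ne\emptyset}\ \sup_D|\det DS|\le C\,m(X_n(H_{**}))\le Ce^{\delta n}\bl^n .
\end{equation}
In particular $P_{H_*}^n1\le Ce^{\delta n}\bl^n$ everywhere.

Set $s=d-e(H_0)/\log\Lambda$. We claim that for every ball $B$ of radius $\eta\le1$
\begin{equation}\label{eq:frostman}
m(B\cap X_n^*)\le Ce^{\delta n}\bl^n\eta^s .
\end{equation}
Let $i=\lfloor\log(1/\eta)/\log\Lambda\rfloor$, so that $\bl^{-i}\le\eta^{s-d}$. If $n\le i$, the claim follows from $m(B)\le C\eta^d$. If $n>i$, note that the branches of $T^i$ whose images meet $B$ map $D$ into a ball of radius $C\eta$. So $P^i1_B\le C\eta^d$, and $m(B\cap X_n^*)\le C\eta^dm(X^*_{n-i})$. This proves \eqref{eq:frostman}.

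Now \eqref{A3} follows from $m(X_N^*\cap T^{-k}B)=\int_{B\cap X^*_{N-k}}P_{H_*}^k1$. For \eqref{A4} let $j<k$. The first $j$ steps contribute the factor $\sup P_{H_*}^j1$. Cover $\bT^d$ by finitely many balls $D$. For each inverse branch $S$ of $T^{k-j}$ on $D$, the set $\{y\in D:|y-Sy|\le\eta\}$ lies in a ball of radius $C\eta$, because $S$ is a contraction. Apply \eqref{eq:frostman} with $n=N-k$ to this ball, and sum over $S$ using \eqref{eq:branches}. This gives \eqref{A4}, as $s>1$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The conditions $s>d-1$ and $(d-s)\beta<d-1$ amount to $e(H_0)<\log\Lambda$ and $e(H_0)<\frac{d-1}\beta\log\Lambda$. Since $s$ and $\theta$ are fixed before $\delta$, Theorem~\ref{thm:main} applies in a neighbourhood of $H_0$, with $q=1$ if $H_0$ has a gap. For typical shapes this is a neighbourhood of $(c_0,r_0,K_0)$ within the set of values of \eqref{eq:shape}, taken with the uniform topology. Countably many such neighbourhoods cover the regions in question. In a), a bounded monotone function that is locally absolutely continuous is absolutely continuous.
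\end{proof}

\subsection{The transition to the staircase}

The bound $\log\Lambda$ cannot be improved.

\begin{thm}\label{thm:sharp}
Let $T$ be a linear endomorphism of $\bT^2$ that multiplies all lengths by $\Lambda>1$. Let $H_r=c+rK_\omega$, $0<r<r_{\max}$, be any of the above families, and put $r_*=\sup\{r:e(H_r)<\log\Lambda\}$. If $r_*<r_{\max}$, then $e(H_r)\to\log\Lambda$ as $r\uparrow r_*$, and $e(H_r)$ is locally constant on an open subset of full measure of $(r_*,r_{\max})$.
\end{thm}

\begin{proof}
If the spectral radius of $P_{H_{r_*}}$ exceeded $\Lambda^{-1}$, then by section~\ref{ss:spec} we would have $e<\log\Lambda$ beyond $r_*$. So it is at most $\Lambda^{-1}$, and the first claim follows from \cite{KL99}.

The set where $e=\log\Lambda$ is an interval, possibly empty, and needs no discussion. Let $\log\Lambda<e'<e(H_{r_0})$ and $r_1>r_0$. Let $\Omega$ be the compact set of points whose orbit avoids the interior of $H_{r_1}$. For a small constant $w$, the $w\Lambda^{-n}$-neighbourhood of $\Omega$ lies in $X_n(H_{r_0})$, and so has area $\cO(e^{-e'n})$. Thus $\Omega$ is covered by $o(\Lambda^n)$ balls of radius $\Lambda^{-n}$. Consequently $\{r\ge r_1:\partial H_r\cap\Omega\ne\emptyset\}$, a Lipschitz image of part of $\Omega$, is relatively closed and null.

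Let $[r',r'']\subset(r_1,r_{\max})$ avoid this set. By compactness there is $n_0$ such that every point of $H_{r''}\setminus H_{r'}$ enters $H_{r_1}$ in fewer than $n_0$ steps. Hence $X_{N+n_0}(H_{r'})\subset X_N(H_{r''})\subset X_N(H_{r'})$, and $e(H_{r'})=e(H_{r''})$.
\end{proof}

To obtain \eqref{eq:transition} it remains to see that $r_*<\frac12$ for $Tz=(1+i)z$. The two preimages of a point differ by $(1+i)/2$. Both are at distance at least $\frac12$ from $c$ only if they are $c+\frac12$ and $c+\frac i2$. So for $r$ close to $\frac12$, only points near $x_0=T(c+\frac12)$ have two preimages outside $B(c,r)$. For all but finitely many $c$ we have $T^2x_0\ne x_0$, and then visits to a small neighbourhood of $x_0$ are at least three steps apart. Hence $P_H^n1\le2^{-n}2^{n/3+1}$, and $e\ge\frac23\log2>\log\sqrt2$.

\begin{rem}
Some condition on the geometry of the holes is necessary. For $x\mapsto2x$ on $\bT^2$, a family of vertical strips reproduces the one-dimensional staircase, however thin the strips are.
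\end{rem}

\section{An application to dispersing billiards}\label{sec:bill}

Remove from $\bT^2$ finitely many disjoint convex scatterers with $C^3$ boundaries of positive curvature. Assume finite horizon: every straight line meets the interior of a scatterer. Let $T:X\to X$ be the collision map and $m$ its smooth invariant measure. A closed convex obstacle inside the table absorbs the particles that hit it. As in \cite{DWY,De}, the corresponding hole is the set of $x\in X$ whose preceding flight meets the obstacle. We write $K^\omega$ for the convex body with support function $\omega$.

\begin{thm}\label{thm:bill}
Let $c_0$ be an interior point of the table and $g\in C^1(X)$.
\begin{enumerate}[a)]
\item There is $r_0>0$ with the following property. For discs $B(c,r)$ in the interior of $B(c_0,r_0)$, the escape rate and $\langle g\rangle$ are continuous and in $W^{1,1}_{\rm loc}$ as functions of $(c,r)$. They are locally absolutely continuous in $r$ for almost every $c$, and \eqref{eq:response} holds almost everywhere.
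\item Let $\omega$ be given by \eqref{eq:shape} with $\beta>2$, $\omega_0>0$, $\omega_0+\omega_0''>0$ and $\varkappa$ small. There are $r_0,\alpha>0$ such that, almost surely, the escape rate and $\langle g\rangle$ are locally of class $C^{1+\alpha}$ on the set of all $(c,r)$ for which $c+rK^\omega$ lies in the interior of $B(c_0,r_0)$. Formula \eqref{eq:response} holds at each of these parameters.
\end{enumerate}
\end{thm}

\begin{proof}
We take the space $V$ and its weak norm from \cite{De}, and use the following facts from there. Functions in $\cC=C^1(X)$ define elements of $V$ and of $V'$. The unit ball of $V$ is relatively compact in the weak norm, and the transfer operator $P$ has a simple eigenvalue $1$ and a spectral gap. For holes produced by small convex obstacles near $c_0$, multiplication by $1_{H^c}$ is uniformly bounded on $V$. The operators $1_{H^c}P1_{H^c}$ satisfy uniform Lasota--Yorke inequalities, and they tend to $P$ from the strong to the weak norm as the obstacle shrinks.

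Put $P_H=P1_{H^c}$, so that $P_H^{N+1}=P(1_{H^c}P1_{H^c})^N$. By \cite{KL99}, \eqref{A1} and \eqref{A2} hold with $q=1$, $\bl=1$ and a fixed $\theta$, and $\delta$ can be made as small as we like by decreasing $r_0$.

No flight passes twice through $c_0$, since it would then contain a closed geodesic. By compactness, no flight passes twice through a small disc around $c_0$. Fix parameters $(c_1,r_1)$ and use $c_1$ as origin. For a large constant $C$, let $H_*$ be the hole produced by $B(c_1,r_1/C)$. The collar consists of the other flights that meet $B(c_1,Cr_1)$. For such a flight let $y=\pi(x)$ be its point closest to $c_1$, and put $n=y/|y|$. The flight meets $c+rK^\omega$ if and only if
\[
|y|\le c\cdot n+r\,\omega(n).
\]
So discs are round holes, with $a=|y|$, $b=n$ and $t=r$. Random shapes fit our setting with $n_u=n$ and $R_u=(|y|-c\cdot n)/r$. In the polar coordinates $(|y|,n)$ of lines the measure $m$ has constant density. By invariance, \eqref{A3} holds with $s=2$.

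It remains to check \eqref{A4}. If $|Y_k-Y_j|\le\eta$, the two flights are parallel up to an angle $C\eta$. So it suffices to prove, for all $i\ge1$,
\begin{equation}\label{eq:parallel}
m\{x:\text{the flights preceding $x$ and $T^ix$ are parallel up to }\eta\}\le C\eta .
\end{equation}
Let $(\mathsf r,\phi)$ be the usual coordinates on $X$ and $\mathcal K$ the curvature. The curves on which the incoming direction is constant have slope $d\phi/d\mathsf r=\mathcal K$, and so are unstable curves. Cut along the homogeneity strips, they decompose $m$ into a standard family with finite $\mathcal Z$-function. By the growth lemma \cite[Section 7.4]{CM}, its image under $T^{i-1}$ is a standard family in which the average of $1/|W|$ over the curves $W$ is bounded uniformly in $i$.

On each such $W$ the original incoming direction is a constant. The outgoing direction, which is that of the flight preceding $T^ix$, turns monotonically at the rate $d\phi/d\mathsf r+\mathcal K$, and its total variation is bounded. So the set in \eqref{eq:parallel} occupies a length at most $C\eta$ of $W$. The conditional density on $W$ is at most $C/|W|$, and \eqref{eq:parallel} follows. Now apply Theorem~\ref{thm:main} on countably many parameter neighbourhoods.
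\end{proof}

\section{Related results}\label{sec:related}

\subsection{Dimension and linear response}
Linear response can fail for piecewise expanding interval maps \cite{Ba}. Ruelle \cite{Ru} proposed that, for diffeomorphisms with tangencies, it is restored when the invariant measure has large enough dimension. Wormell \cite{Wo} studied a related property of the slices of an invariant measure along a curve. Theorem~\ref{thm:main} establishes a principle of this kind for open systems. A threshold at dimension one also appears in the work of Lima and Moreira \cite{LM} on dynamical Markov and Lagrange spectra. There it separates spectra of measure zero from spectra with interior points.

\subsection{Projections and random intersections}
The $L^2$ estimate in section~\ref{ss:round} is a version of the projection estimates of Kaufman \cite{Ka} and of Peres and Schlag \cite{PS}. Projections of measures that themselves depend on the parameter are treated in \cite{BSSS}. The use of independent randomness at all scales to control a whole family of intersections follows Shmerkin and Suomala \cite{SS}. In our problem the measure is created by the very hole along whose boundary it is sliced, and depends discontinuously on it. This is dealt with by the reduction to logarithmic times and by the estimate on double visits to the boundary.

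\subsection{Open questions}
We do not treat holes that are arcs of the boundary of a billiard table, because moving an endpoint provides too few parameters for either argument. We do not prove continuous differentiability for exactly round holes. For $d\ge3$ we have no example showing that the bound $\log\Lambda$ is optimal.

\section{Proof of the main theorem}\label{sec:proof}

All assertions are local in $u$, so we shrink $U$ freely. We measure parameters in a multiple of the Euclidean norm for which $|\Phi_u-\Phi_{u'}|\le|u-u'|$. Put
\[
\chi_u=1_{\{\Phi_u>0\}},\qquad S_\eta(u)=\{y\in Y:|\Phi_u(y)|\le\eta\},
\]
with the convention $\chi_u(Y_j)=1$ if $T^jx\notin X_c$. If $|h|\le\eta$, then $\chi_{u+h}=\chi_u$ outside the shell $S_\eta(u)$. The shell is covered by $C\eta^{1-d}$ balls of radius $\eta$. Second differences are denoted by $D_h^2E(u)=E(u+h)-2E(u)+E(u-h)$.

Throughout, $\eta$ is small, $|h|\le\eta$, and $N$ is any integer with $\eta^4\le\theta^N\le\eta^2$. We write $A\lesssim B$ for $A\le C\eta^{-C'\delta}B$, where $C'$ depends only on $d,s,\theta,\beta$. The constant $C$ may depend on all the data and on the exponent $p$ used below, but not on $\eta,h,u$. Thus $e^{\delta N}\lesssim1$ and $N\lesssim1$. The number $\delta_0$ is chosen last, so that the factors $\eta^{-C'\delta}$ are negligible against the positive powers of $\eta$ that we gain.

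\subsection{Reduction to finite times}\label{ss:finite}

Let $M_n(u)$ be the matrix $\bl^{-n}\big(m_{g_i}(P_u^nf_j)\big)$. Define $F_u:\bR^q\to\Pi_uV$ by $F_uz=\sum z_j\Pi_uf_j$, and $G_u:\Pi_uV\to\bR^q$ by $G_u=(m_{g_i})_i$. By \eqref{A2}, these maps and their inverses are uniformly bounded. With $B_u=G_uP_uG_u^{-1}$, assumption \eqref{A1} gives
\begin{equation}\label{eq:matrix}
M_n(u)=\bl^{-n}B_u^nG_uF_u+\cO(\theta^n).
\end{equation}
The spectral radius of $B_u$ is $\lambda_u\ge e^{-\delta}\bl$. By \eqref{eq:transfer}, $\bl^n\|M_n(u)\|\le Cm(X_n(H_u))=Cm_1(P_u^n1)$. Together with \eqref{A1} this proves \eqref{eq:lambda}. If $q=1$, the same inequality shows that the eigenvalue is positive and that $m_1(\Pi_u1)$ is bounded away from zero.

From \eqref{eq:matrix} we get $\|M_N^{\pm1}\|\lesssim1$ and
\begin{equation}\label{eq:ratio}
\|B_u-\bl M_{N+1}(u)M_N(u)^{-1}\|\lesssim\eta^2 .
\end{equation}
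Likewise, if $q=1$, then $|\langle g\rangle_u-m_g(P_u^N1)/m_1(P_u^N1)|\lesssim\eta^2$.

For $n\in\{N,N+1\}$ let $\fm$ be the restriction of $\bl^{-n}m$ to $X_n(H_*)$, and let $\fm_k$ be the distribution of $Y_k$ under $\fm$. By \eqref{A3}, $\fm_k(B(y,\zeta))\lesssim\zeta^s$ and $\fm_k(Y)\lesssim1$. After normalisation by $\bl^{-n}$, all the finite time quantities above have the form
\[
Z(u)=\int F\prod_{j<n}\chi_u(Y_j)\,d\fm
\]
with $F$ bounded and independent of $u$ and $\omega$. For $\rho\ge\eta$ define
\[
I(u)=\sum_k\fm_k(S_\eta(u)),\qquad
J_\rho(u)=\sum_{j\ne k}\fm\big(Y_k\in S_\eta(u),\ Y_j\in S_\rho(u)\big),
\]
where the sums also extend over both values of $n$.

\begin{lem}\label{lem:expand}
\begin{enumerate}[a)]
\item $|Z(u+h)-Z(u)|\le CI(u)\lesssim\eta^{s-d+1}$.
\item Let $\tilde\chi$ be any indicator function that agrees with $\chi_u$ outside $S_\rho(u)$. Let $\sigma_k$ be the image under $Y_k$ of the signed measure $F\prod_{j\ne k}\tilde\chi(Y_j)\,\fm$. Then $|\sigma_k|\le C\fm_k$ and
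\[
Z(u+h)-Z(u)=\sum_k\int(\chi_{u+h}-\chi_u)\,d\sigma_k+\cO(J_\rho(u)).
\]
In particular $D_h^2Z(u)=\sum_k\int D_h^2\chi_u\,d\sigma_k+\cO(J_\rho(u))$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference of the two products equals
\[
\sum_k(\chi_{u+h}-\chi_u)(Y_k)\prod_{j<k}\chi_{u+h}(Y_j)\prod_{j>k}\chi_u(Y_j).
\]
The $k$th term vanishes unless $Y_k\in S_\eta(u)$. Covering the shell by balls gives a). The remaining factors of that term can be replaced by $\tilde\chi(Y_j)$ unless $Y_j\in S_\rho(u)$ for some $j\ne k$. This gives b).
\end{proof}

The core of the proof is the next estimate. It uses only \eqref{A3} and \eqref{A4}.

\begin{prop}\label{prop:key}
There is $\alpha_0\in(0,\frac12)$, depending only on $d,s$ (and $\beta$), such that
\[
\|I^2\|+\|J_\eta\|+\|D_h^2Z\|\lesssim\eta^{1+\alpha_0}.
\]
For round holes the norm is that of $L^1(U)$. For holes of typical shape with $(d-s)\beta<d-1$, it is the $L^p$ norm with respect to $\omega$, for any fixed $u$ and any $p<\infty$.
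\end{prop}

\subsection{Round holes}\label{ss:round}

Integrating in $t$ gives $\int_UI\,du\lesssim\eta$. By Lemma~\ref{lem:expand}a), $\int_UI^2\,du\lesssim\eta^{1+(s-d+1)}$.

For $y,y'\in Y$ write $a'=a(y)-a(y')$ and $b'=b(y)-b(y')$. The bi-Lipschitz property has the following consequence for $c$ in a bounded set:
\begin{equation}\label{eq:transversal}
|a'-c\cdot b'|\le C\rho\ \text{ and }\ |y-y'|\ge C_1\rho\quad\Longrightarrow\quad|b'|\ge|y-y'|/C_1 ,
\end{equation}
if $C_1$ is large enough. Suppose that $|y-y'|\ge\rho^{1/2}$, with $\rho\ge\eta$ small. Integrating first in $t$ and then in $c$, we see that the set of $u$ with $y\in S_\eta(u)$ and $y'\in S_\rho(u)$ has measure at most $C\eta\rho^{1/2}$. For closer pairs we only integrate in $t$, and use \eqref{A4}. This yields
\begin{equation}\label{eq:Jround}
\int_UJ_\rho\,du\lesssim\eta\rho^{1/2}.
\end{equation}

Next let $\sigma$ be a signed measure with $|\sigma|\le C\fm_k$ that does not depend on $u$. Let $\alpha_1=\frac12(\min\{s,\frac32\}-1)$, which is positive because $s>d-1\ge1$. We claim that
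\begin{equation}\label{eq:L2}
\int_U\Big|\int D_h^2\chi_u\,d\sigma\Big|^2du\lesssim\eta^{2+2\alpha_1}.
\end{equation}
Since $\Phi_u$ is affine in $u$, we have $D_h^2\chi_u(y)=g_y(\Phi_u(y))$, where
\[
g_y(v)=1_{\{v>\ell\}}+1_{\{v>-\ell\}}-2\cdot1_{\{v>0\}},\qquad \ell=\Phi_{u}(y)-\Phi_{u+h}(y).
\]
Here $\ell$ does not depend on $u$. The function $g_y$ is bounded, is supported in $[-\eta,\eta]$, and has integral zero.

Let $\psi\ge0$ be a smooth compactly supported function of $c$ that is at least $1$ on the projection of $U$. Extending the $t$-integration to $\bR$, we bound the left side of \eqref{eq:L2} by $\iint\Gamma(y,y')\,\sigma(dy)\,\sigma(dy')$, where
\[
\Gamma(y,y')=\int\psi(c)\,\kappa(a'-c\cdot b')\,dc,\qquad
\kappa(x)=\int g_y(v+x)g_{y'}(v)\,dv .
\]
The function $\kappa$ is bounded by $C\eta$, is supported in $[-2\eta,2\eta]$, and has integral zero. So $|\Gamma|\le C\eta$. If $|y-y'|\ge C_1\eta$ and $\Gamma\ne0$, then $|b'|\ge|y-y'|/C_1$ by \eqref{eq:transversal}. The image of $\psi\,dc$ under $c\mapsto c\cdot b'$ has a density with Lipschitz constant at most $C|b'|^{-2}$. Therefore
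\[
|\Gamma(y,y')|\le C\eta\min\{1,\eta^2|y-y'|^{-2}\}.
\]
Summing over dyadic distances, with $|\sigma|(B(y,\zeta))\lesssim\zeta^{1+2\alpha_1}$, proves \eqref{eq:L2}.

Now put $\rho=\eta^{\alpha_1/(d+1)}$ and cover $U$ by $\cO(\rho^{-d-1})$ cubes of diameter $\rho$. On each cube apply Lemma~\ref{lem:expand}b), with $\tilde\chi=\chi_{u_0}$ for a fixed point $u_0$ of the cube. The measures $\sigma_k$ are then constant on that cube. By the Cauchy--Schwarz inequality, \eqref{eq:L2} and \eqref{eq:Jround},
\[
\int_U|D_h^2Z|\,du\lesssim\rho^{-(d+1)/2}\eta^{1+\alpha_1}+\eta\rho^{1/2}
=\eta^{1+\alpha_1/2}+\eta\rho^{1/2}.
\]
As $J_\eta\le J_\rho$, Proposition~\ref{prop:key} follows for round holes.

\subsection{Holes of typical shape}

Fix $u$ and write $S_\zeta=S_\zeta(u)$. Choose $\gamma\in(0,1)$ so close to $1$ that
\[
\ve:=\gamma(d-1)/\beta-(d-s)>0 .
\]
By the \emph{level of size $\rho$} we mean the integer $l$ with $2^{-\beta}\rho<\varkappa2^{-\beta l}\le\rho$. Let $\Phi^{(l)}_u$ be obtained from $\Phi_u$ by omitting this level from $\omega$, so that $|\Phi_u-\Phi_u^{(l)}|\le\rho$. A variable $\xi_{l,i}$ is \emph{active} at $y$ if $\psi_{l,i}(n_u(y))\ne0$.

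\subsubsection{Averaging over one level}
Let $\zeta\le\rho\le\zeta^\gamma$ be small and let $l$ be the level of size $\rho$. Let $\xi$ be a set of variables of this level, and let $\bE$ be the expectation over $\xi$ with all other variables fixed. Let $\sigma$ be a signed measure, independent of $\xi$, with $|\sigma|\le C\fm_k$. Assume that $\sigma$ is carried by points at which all active variables of level $l$ belong to $\xi$.

Let $g=g(y,\xi)$ satisfy $|g|\le2\cdot1_{S_\zeta}$. Suppose that $g(y,\cdot)$ depends only on those $\xi_{l,i}$ for which the support of $\psi_{l,i}$ comes within $C\zeta$ of $n_u(y)$. Then
\begin{equation}\label{eq:rosenthal}
\Big(\bE\Big|\int(g-\bE g)\,d\sigma\Big|^p\Big)^{1/p}
\lesssim\big(\zeta^{1+\ve}\,\bE\,|\sigma|(S_\zeta)\big)^{1/2}+\zeta^{1+\ve}.
\end{equation}
To see this, divide the sphere into the Voronoi cells $Q$ of a maximal $2^{-l}$-separated set. Since $\omega$ is Lipschitz, $S_\zeta\cap n_u^{-1}Q$ is covered by $C(2^{-l}/\zeta)^{d-1}$ balls of radius $\zeta$. Hence
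\[
\Big|\int_{n_u^{-1}Q}g\,d\sigma\Big|\lesssim\rho^{(d-1)/\beta}\zeta^{s-d+1}\le\zeta^{1+\ve}.
\]
These integrals split into a bounded number of families of independent random variables. Bernstein's inequality gives \eqref{eq:rosenthal}.

At each point some $\psi_{l,i}$ is bounded below by a positive constant, so $\sum_i\xi_{l,i}\psi_{l,i}$ has a bounded density. Thus, on the carrier of $\sigma$,
\begin{equation}\label{eq:density}
\bE\,1_{S_\zeta}\le C\frac\zeta\rho\,1_{\{|\Phi_u^{(l)}|\le2\rho\}}\le C\frac\zeta\rho\,1_{S_{3\rho}}.
\end{equation}
Take $g=1_{S_\zeta}$ and integrate over the other variables. For $\sigma\ge0$ we obtain
\begin{equation}\label{eq:step}
\|\sigma(S_\zeta)\|_p\lesssim\frac\zeta\rho\,\|\sigma(S_{3\rho})\|_p+\zeta^{1+\ve}.
\end{equation}
If $\sigma$ is not random, we can iterate \eqref{eq:step} a fixed number $i$ of times, passing from $\zeta$ to $3\zeta^\gamma$ each time. With $\tau=\gamma^i$ this gives
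\begin{equation}\label{eq:iterate}
\|\sigma(S_\zeta)\|_p\lesssim\zeta\big(\sigma(Y)\zeta^{-\tau}+\zeta^{\ve\tau}\big),
\qquad\text{in particular}\quad\|\fm_k(S_\zeta)\|_p\lesssim\zeta^{1-\tau}.
\end{equation}
We fix $i$ so that $\tau\le\frac1{10}\min\{\ve,1-\gamma,\beta-1,\gamma/\beta\}$. Then $\|I^2\|_p=\|I\|_{2p}^2\lesssim\eta^{2-2\tau}$.

\subsubsection{Double visits to the boundary}
From now on let $\rho=\eta^{(1+\gamma)/2}$, and let $l'$ be the level of size $\eta^\gamma$. Fix $j\ne k$ and consider the event $\{Y_k\in S_\eta,\ Y_j\in S_\rho\}$.

If $|n_u(Y_j)-n_u(Y_k)|\le2^{-l'}$ on this event, then $|Y_j-Y_k|\le C\eta^{\gamma/\beta}$. Let $\sigma$ be the distribution of $Y_k$ under the restriction of $\fm$ to $\{|Y_j-Y_k|\le C\eta^{\gamma/\beta}\}$. It is not random, and $\sigma(Y)\lesssim\eta^{\gamma/\beta}$ by \eqref{A4}. By \eqref{eq:iterate}, this case contributes $\lesssim\eta(\eta^{\gamma/\beta-\tau}+\eta^{\ve\tau})$.

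In the other case no variable of level $l'$ is active at both points. Colour these variables red or blue by independent fair coins. Call the pair \emph{split} if all variables active at $Y_k$ are red and all those active at $Y_j$ are blue. Each such pair is split with probability at least $2^{-C}$. By Minkowski's inequality it therefore suffices to estimate the split pairs for a fixed colouring.

Let $\sigma$ be the distribution of $Y_k$ under the restriction of $\fm$ to the split pairs with $Y_j\in S_\rho$. It does not depend on the red variables, and $\sigma(Y)\le\fm_j(S_\rho)$. Apply \eqref{eq:step} to the red variables, and then \eqref{eq:iterate}:
\[
\|\sigma(S_\eta)\|_p\lesssim\eta^{1-\gamma}\rho^{1-\tau}+\eta^{1+\ve}
\le\eta^{1+(1-\gamma)/2-\tau}+\eta^{1+\ve}.
\]
Summing over $j\ne k$, we conclude that $\|J_\rho\|_p\lesssim\eta^{1+\alpha_0}$ for a suitable $\alpha_0>0$.

\subsubsection{The main term}
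Let $l$ be the level of size $\rho$ and let $\xi$ consist of all its variables. Apply Lemma~\ref{lem:expand}b) with $\tilde\chi=1_{\{\Phi_u^{(l)}>0\}}$. The measures $\sigma_k$ are independent of $\xi$. Put $g=D_h^2\chi_u$. By \eqref{eq:rosenthal}, \eqref{eq:density} and \eqref{eq:iterate},
\[
\Big\|\int(g-\bE g)\,d\sigma_k\Big\|_p\lesssim\eta^{1+(\ve-\tau)/2}.
\]
It remains to bound $\bE g$. For $u'\in\{u,u\pm h\}$ we have
\[
\bE\chi_{u'}(y)=G\Big(\big(\psi_{l,i}(n_{u'}(y))\big)_i,\ \frac{\Phi^{(l)}_{u'}(y)}{\varkappa2^{-\beta l}}\Big),
\qquad G(w,x)=\operatorname{Prob}\Big(\sum_iw_i\xi_{l,i}<x\Big).
\]
Only boundedly many indices occur, and $w$ lies in the unit simplex. There $G$ has bounded first and second derivatives, as one sees by integrating first over the variable with the largest weight. The arguments of $G$ have first differences $\cO(\eta/\rho)$ in $u'$. Their second differences are $\cO(\eta^2/\rho^2+\eta^{\beta'}/\rho)$, where $\beta'=\min\{\beta,2\}$. Moreover $\bE g$ vanishes outside $S_{3\rho}$. By Taylor's formula and \eqref{eq:iterate},
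\[
\Big\|\int\bE g\,d\sigma_k\Big\|_p\lesssim\Big(\frac{\eta^2}{\rho^2}+\frac{\eta^{\beta'}}\rho\Big)\rho^{1-\tau}
\le\eta^{1+(1-\gamma)/2-\tau}+\eta^{\beta'-\tau}.
\]
All these exponents exceed $1$ and are independent of $p$. This completes the proof of Proposition~\ref{prop:key}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E(u)$ be an entry of $B_u$ or, if $q=1$, the function $\langle g\rangle_u$. By \eqref{eq:ratio} and the line following it, $E$ is approximated, with error $\lesssim\eta^2$, by a rational function of finitely many integrals $Z$. The inverse of the denominator is $\lesssim1$. By Lemma~\ref{lem:expand}a) the integrals change by $\lesssim\eta^{s-d+1}$ between $u$ and $u\pm h$, so this remains true along the segments joining their values. Taylor's formula gives
\[
|E(u+h)-E(u)|\lesssim I(u)+\eta^2,\qquad
|D_h^2E(u)|\lesssim\sum_Z|D_h^2Z(u)|+I(u)^2+\eta^2 .
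\]
The first bound shows that $E$ is continuous. Take $\eta=|h|$ in the second and use Proposition~\ref{prop:key}. If $\delta_0$ is small, we get
\begin{equation}\label{eq:besov}
\|D_h^2E\|\le C|h|^{1+\alpha_0/2},
\end{equation}
where for typical shapes the norm is taken over $\omega\in W$.

We use the description of Besov spaces by second differences and their standard embeddings \cite{Tr}. For round holes, \eqref{eq:besov} says that $E$ lies locally in $B^{1+\alpha_0/2}_{1,\infty}\subset W^{1,1}$. Being continuous, $E$ is then locally absolutely continuous in $t$ for almost every $c$. For typical shapes, \eqref{eq:besov} and Fubini's theorem show that $E$ lies locally in $B^{1+\alpha_0/3}_{p,p}$ for almost every $\omega\in W$. For large $p$ this space embeds in $C^{1+\alpha_0/4}$. If $q=1$, then $B_u=\lambda_u$, and the regularity statements are proved.

For general $q$, the continuous function $x(u)=\lambda_u^2$ is a root of the characteristic polynomial of $B_u\otimes B_u$. The coefficients of this polynomial have the regularity just established. Let $U_k$ be the set where the root has multiplicity exactly $k$. On $U_k$ it is a simple root of the $(k-1)$st derivative. Near each point of $U_k$, the restriction of $x$ to $U_k$ therefore agrees with a smooth function of the coefficients.

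For round holes it follows that, for almost every $c$, the function $t\mapsto x(c,t)$ maps null sets to null sets. It is also continuous and, by \eqref{eq:lambda}, monotone. Hence it is locally absolutely continuous. For typical shapes, note that the multiplicity is upper semicontinuous, hence locally constant on an open dense set. On that set $x$ is locally of class $C^{1+\alpha_0/4}$. Since $\lambda_u>0$, the same conclusions hold for $\lambda_u$.

It remains to prove \eqref{eq:first} when $q=1$. Write $Z_n(u)=\bl^{-n}m_1(P_u^n1)$ and $\Delta=\Delta(u,u+h)$. Lemma~\ref{lem:expand}b) with $\tilde\chi=\chi_u$, together with \eqref{eq:transfer}, gives
\[
Z_n(u+h)-Z_n(u)=-\bl^{-n}\sum_{k<n}m_1\big(P_u^{n-1-k}(P_u-P_{u+h})P_u^k1\big)+\cO(J_\eta(u)).
\]
Insert $P_u^j=\lambda_u^j\Pi_u+P_u^j(\Id-\Pi_u)$. The terms containing $\Pi_u$ exactly once form geometrically convergent series. So the sum equals
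\[
\lambda_u^{n-1}m_1(\Pi_u1)\big(n\Delta+A+\cO(n\theta^ne^{\delta n})\big),
\]
where $A$ is bounded and does not depend on $n$. Dividing by $Z_n(u)$ we find, for $n=N$ and $n=N+1$,
\[
\Big|\log\frac{Z_n(u+h)}{Z_n(u)}+\frac{n\Delta+A}{\lambda_u}\Big|\lesssim J_\eta(u)+I(u)^2+\eta^2 .
\]
Subtract the two relations. At both parameters, $\bl Z_{N+1}/Z_N$ equals the eigenvalue up to an error $\lesssim\eta^2$. Since $|\lambda_{u+h}-\lambda_u|\lesssim I(u)+\eta^2$, we obtain
\begin{equation}\label{eq:error}
\sup_{|h|\le\eta}\big|\lambda_u-\lambda_{u+h}-\Delta(u,u+h)\big|\lesssim J_\eta(u)+I(u)^2+\eta^2 .
\end{equation}
For round holes, Proposition~\ref{prop:key} and the Borel--Cantelli lemma show that the left side is $o(\eta)$ along $\eta=2^{-i}$, for almost every $u$.

For typical shapes, take an $\eta$-net in $U$. If $u$ is within $\eta$ of a net point $u_0$, then $S_\eta(u)\subset S_{2\eta}(u_0)$. So $I(u)$ and $J_\eta(u)$ are bounded by the corresponding quantities at $u_0$ and scale $2\eta$, for an $N$ admissible at both scales. The net has polynomially many points, and $p$ is arbitrary in Proposition~\ref{prop:key}. By Chebyshev's inequality and the Borel--Cantelli lemma, the left side of \eqref{eq:error} is almost surely $\cO(\eta^{1+\alpha_0/4})$ along $\eta=2^{-i}$, uniformly in $u$. In both cases \eqref{eq:first} follows.
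\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Ba} Baladi V., \emph{On the susceptibility function of piecewise expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.
\bibitem{BSSS} B\'ar\'any B., Simon K., Solomyak B. and \'Spiewak A., \emph{Typical absolute continuity for classes of dynamically defined measures}, Adv. Math. \textbf{399} (2022), 108258.
\bibitem{Can} Canestrari G., \emph{Linear response for Sinai billiards with small holes}, arXiv:2604.19671.
\bibitem{CT} Carminati C. and Tiozzo G., \emph{The local H\"older exponent for the dimension of invariant subsets of the circle}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1825--1840.
\bibitem{CM} Chernov N. and Markarian R., \emph{Chaotic billiards}, Math. Surveys Monogr. \textbf{127}, Amer. Math. Soc., 2006.
\bibitem{De} Demers M.F., \emph{Dispersing billiards with small holes}, in: Ergodic theory, open dynamics, and coherent structures, Springer Proc. Math. Stat. \textbf{70} (2014), 137--170.
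\bibitem{DW} Demers M.F. and Wright P., \emph{Behaviour of the escape rate function in hyperbolic dynamical systems}, Nonlinearity \textbf{25} (2012), 2133--2150.
\bibitem{DWY} Demers M.F., Wright P. and Young L.-S., \emph{Escape rates and physically relevant measures for billiards with small holes}, Comm. Math. Phys. \textbf{294} (2010), 353--388.
\bibitem{FP} Ferguson A. and Pollicott M., \emph{Escape rates for Gibbs measures}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 961--988.
\bibitem{HSY} Hunt B.R., Sauer T. and Yorke J.A., \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.
\bibitem{Ka} Kaufman R., \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.
\bibitem{KL99} Keller G. and Liverani C., \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.
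\bibitem{KL09} Keller G. and Liverani C., \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.
\bibitem{LM} Lima D. and Moreira C.G., \emph{Phase transitions on the Markov and Lagrange dynamical spectra}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1429--1459.
\bibitem{PS} Peres Y. and Schlag W., \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.
\bibitem{Ru} Ruelle D., \emph{Linear response theory for diffeomorphisms with tangencies of stable and unstable manifolds}, Nonlinearity \textbf{31} (2018), 5683--5691.
\bibitem{SS} Shmerkin P. and Suomala V., \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1195.
\bibitem{Tr} Triebel H., \emph{Theory of function spaces}, Birkh\"auser, 1983.
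\bibitem{Ur} Urba\'nski M., \emph{On Hausdorff dimension of invariant sets for expanding maps of a circle}, Ergodic Theory Dynam. Systems \textbf{6} (1986), 295--309.
\bibitem{Wo} Wormell C.L., \emph{Conditional mixing in deterministic chaos}, Ergodic Theory Dynam. Systems \textbf{44} (2024), 1693--1723.
\end{thebibliography}
\end{document}
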